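# The smoothed stability of tensor decomposition up to nearly the generic rank

Claude

*Autonomous unpublished manuscript*

## Abstract

Tensor decompositions recover hidden parameters from noisy data, so their uniqueness is useful only if it survives small errors. The robust form of Kruskal's theorem covers rank linear in the dimension $d$. Rademacher and Shu showed that, at the end of this range, its guarantee is exponentially weak for most tensors.

We show that the decomposition itself is well conditioned far beyond that range. For every order $\ell\ge3$ and every $\epsilon>0$, a small Gaussian perturbation of any decomposition with at most $d^{\ell-1-\epsilon}$ terms is stable with high probability. That is, every bounded decomposition of a nearby tensor with the same number of terms has nearby factors, with a polynomial Lipschitz constant. The exponent $\ell-1$ is optimal. The result also holds for symmetric tensors, and it gives polynomial sample complexity for smoothed mixtures with three views and $d^{2-\epsilon}$ components.

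## 1 Introduction

A *decomposition* of order $\ell$ and length $r$ is a tuple $A=(A_1,\dots,A_\ell)$ of real $d\times r$ matrices. If $a_{t,i}$ is the $i$th column of $A_t$, then $A$ represents the tensor
$$[A]=\sum_{i=1}^r a_{1,i}\otimes\dots\otimes a_{\ell,i}.$$
This tensor does not change if we permute the terms, or multiply the factors of one term by scalars with product $1$. Decompositions related by these operations are *equivalent*. A decomposition is *$R$-bounded* if its entries lie in $[-R,R]$.

In applications $[A]$ is a moment tensor, known only up to an inverse polynomial error. The basic question is whether a bounded decomposition $B$ with $[B]\approx[A]$ must be close to $A$, up to equivalence.

### 1.1 Our contributions and related work

Without error, the question is well understood. For $\ell=3$, Kruskal's theorem [Kru77] gives uniqueness for generic $A$ when $r\le 3d/2-1$, and algebraic geometry extends this to $r$ of order $d^2$ [CO12]. The latter arguments give no polynomial error bound.

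Bhaskara, Charikar and Vijayaraghavan [BCV14] proved a robust form of Kruskal's theorem for bounded decompositions. Its error bound depends on the smallest singular values of column submatrices of the $A_t$. Rademacher and Shu [RS20, Sections 4 and 5] showed that a Gaussian matrix with $r\ge cd$ columns, $c>1$, very likely has an exponentially ill-conditioned $d\times d$ submatrix. So at $r=3d/2-1$ the robust theorem gives a polynomial bound for only an exponentially small fraction of instances. This leaves open whether most such decompositions are actually unstable.

The other stability results that we know come from algorithms. For randomly perturbed factors they reach $r=O(d^{\lfloor \ell/2\rfloor})$ [BCMV14, MSS16, BCPV19], which is $O(d)$ for order three. For isotropic random factors of order three they reach $d^{3/2}/\mathrm{polylog}(d)$ [MSS16]. We prove stability in almost the whole range where uniqueness is possible.

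**Definition 1.1.** Let $0<\sigma\le1$. A matrix, or a tuple of matrices, is *$\sigma$-smoothed* if all its entries are independent Gaussians with means in $[-1,1]$ and variances in $[\sigma^2,1]$.

**Theorem 1.2.** For every $\ell\ge3$ and $\epsilon>0$ there are constants $C$ and $d_0$ with the following property. Let $d\ge d_0$ and $r\le d^{\ell-1-\epsilon}$, and let $A$ be a $\sigma$-smoothed decomposition of length $r$. Then, with probability at least $1-e^{-\sqrt d}$, for every $R\ge1$ every $R$-bounded decomposition $B$ of length $r$ is equivalent to a decomposition $\tilde B$ with
$$\max_{t,i}\|\tilde b_{t,i}-a_{t,i}\|\le \Big(\frac{dR}{\sigma}\Big)^{C}\,\big\|[A]-[B]\big\|.$$

**Theorem 1.3.** The same holds, with probability at least $1-2e^{-\sqrt d/\ell}$, when $A_1=\dots=A_\ell$ is a single $\sigma$-smoothed matrix.

We call $B$ a *competitor*. It may depend on $A$, and it need not be symmetric or satisfy any nondegeneracy condition. In particular, the ill-conditioned submatrices found in [RS20] do not make the decomposition unstable.

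The exponent $\ell-1$ cannot be improved. If $r(\ell(d-1)+1)>d^\ell$, there are more parameters modulo scaling than tensor entries, and almost every $A$ has a continuum of inequivalent competitors with the same tensor.

The theorems have three limitations. The constant $C$ grows as $\epsilon\to0$, and we do not reach $r=cd^{\ell-1}$. As in [BCV14], the bound depends on the size $R$ of the competitor. Finally, we give no efficient algorithm; Wein [Wei23] gives evidence that for order three none exists when $r\gg d^{3/2}$.

Here is the idea of the proof. A union bound over competitors fails, because they have as many parameters as $A$ has random entries. We instead enumerate only $g\ll d$ rows of each $B_t$, the *anchor*. Given the anchor and a few more numbers, every other row of $B_t$ is approximately an affine function of the corresponding row of $A_t$. The relation $[A]\approx[B]$ then becomes a fixed system of multi-affine equations in independent Gaussian vectors.

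We show that this system is extremely unlikely to hold unless $B-A$ is, up to equivalence, the sum of a part with few nonzero columns and a part of low rank. Such a $B$ has a much shorter description on a second anchor. We repeat the argument there, and after a bounded number of rounds both parts vanish.

We borrow three tools: maximal-volume submatrices [GT01], decoupling [CTV06], and a bound on the distance from a random product tensor to a subspace [BCMV14, ADM+18]. The alternative between a large off-diagonal minor and a nearly diagonal structure is familiar from the quadratic Littlewood–Offord problem [KS20]. All the versions we need are proved below.

## 2 Preliminaries

### 2.1 Notation

For a vector, matrix, tuple or tensor, $|\cdot|$ is the largest absolute value of an entry and $\|\cdot\|$ is the Euclidean (Frobenius) norm. We write $M[P,Q]$ for a submatrix, with a dot standing for all indices.

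Row $p$ of $A_t$ is $x_{t,p}\in\mathbb R^r$, and row $p$ of $B_t$ is $y_{t,p}$. Put $\langle u_1,\dots,u_\ell\rangle=\sum_i\prod_t u_t(i)$. Then entry $(p_1,\dots,p_\ell)$ of $[A]$ is $\langle x_{1,p_1},\dots,x_{\ell,p_\ell}\rangle$.

For $I\subseteq[d]$, let $A[I]$ be the tuple obtained by keeping the rows in $I$. Let $\Phi_t(A[I])$ be the matrix with columns $\bigotimes_{s\ne t}a_{s,i}|_I$. The entries of $[A]$ whose $t$th index is $p$ and whose other indices lie in $I$ form the vector
$$\Phi_t(A[I])\,x_{t,p}.\tag{1}$$

A family of $\rho$ vectors is *$\delta$-independent* if the matrix with these columns has $\rho$th singular value at least $\delta$. It is standard that if each vector has distance at least $\delta$ from the span of the others, then the family is $\delta/\sqrt\rho$-independent (see [RS20, Section 2]).

### 2.2 Maximal volume

If $M[P,Q]$ is invertible, its *Schur complement* is
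$$M'=M-M[\cdot,Q]\,M[P,Q]^{-1}M[P,\cdot].$$
It satisfies $M'u=Mu$ whenever $(Mu)_P=0$. By Cramer's rule, $|\det M[P,Q]|$ is multiplied

- by $|M'(j,i)|$ when row $j$ and column $i$ are added;
- by $|M[P,Q]^{-1}(i,j)|$ when row $j$ and column $i$ are deleted;
- by $|(M[\cdot,Q]M[P,Q]^{-1})(j,j')|$ when row $j$ replaces row $j'$.

The empty determinant is $1$.

**Lemma 2.1.** Let $\delta>0$.

(a) Every matrix $M$ has a square submatrix $M[P,Q]$, possibly empty, with $|M[P,Q]^{-1}|\le1/\delta$, $\ |M[\cdot,Q]M[P,Q]^{-1}|\le1$ and $|M'|\le\delta$.

(b) Every subspace $V\subseteq\mathbb R^r$ has a set $E$ of $\dim V$ coordinates and a basis $(v^i)_{i\in E}$ such that $|v^i|\le1$, $v^i(i)=1$, and $v^i$ vanishes on $E\setminus\{i\}$.

(c) Every family of at most $r$ vectors has a $\delta$-independent subfamily whose span is within $\delta\sqrt r$ of each member.

*Proof.* For (a), maximize $\delta^{-|P|}|\det M[P,Q]|$. For (b), take a maximal minor of largest absolute value in a basis matrix of $V$. For (c), choose the subfamily $S$ maximizing $(\delta\sqrt r)^{-|S|}$ times the volume of its parallelepiped. ∎

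### 2.3 Small ball probabilities and decoupling

**Lemma 2.2.** Let $z_0,\dots,z_m$ be vectors, and let $D_l$ be the distance from $z_l$ to the span of $z_1,\dots,z_{l-1}$. If the $\omega_l$ are independent Gaussians of variance at least $\sigma^2$, then
$$\mathbb P\Big(\Big\|z_0+\sum_{l=1}^m\omega_lz_l\Big\|\le\xi\Big)\le\prod_{l=1}^m\min\Big(1,\frac{\xi}{\sigma D_l}\Big).$$

*Proof.* Expose $\omega_m,\dots,\omega_1$ in this order. The $l$th Gram–Schmidt coordinate of the sum confines $\omega_l$ to an interval of length $2\xi/D_l$ determined by $\omega_{l+1},\dots,\omega_m$. ∎

**Lemma 2.3.** Let $W_1,\dots,W_k$ be independent, and let $W_t^0,W_t^1$ be independent copies of each $W_t$. For any event $\mathcal E(W_1,\dots,W_k)$,
$$\mathbb P(\mathcal E)^{2^k}\le\mathbb P\big(\mathcal E(W_1^{c_1},\dots,W_k^{c_k})\text{ for all }c\in\{0,1\}^k\big).$$

*Proof.* Apply the Cauchy–Schwarz inequality once for each variable. ∎

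## 3 Conditioning of random product tensors

In this section we show that a sum of $m$ random product tensors in dimension $n$ is small only with probability exponentially small in $mn$. We start with a deterministic observation.

**Lemma 3.1.** Let $u_1,\dots,u_\rho\in\mathbb R^{D'}$ be $\delta$-independent, and let $H$ be a subspace of $\mathbb R^{D'}\otimes\mathbb R^D$. There are an index $i$ and a subspace $H'\subseteq\mathbb R^D$ with $\dim H'\le2\dim H/\rho$ such that
$$\operatorname{dist}(u_i\otimes w,H)\ge\tfrac\delta2\operatorname{dist}(w,H')\quad\text{for all }w.$$

*Proof.* A linear map of operator norm at most $1/\delta$ sends the $u_i$ to the standard basis of $\mathbb R^\rho$. So we may assume $u_i=e_i$ and $\delta=1$. One of the $\rho$ diagonal blocks $\Pi_i$ of the orthogonal projector onto $H$ has trace at most $\dim H/\rho$. Let $H'$ be spanned by its eigenvectors with eigenvalue above $1/2$. Then
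$$\operatorname{dist}(e_i\otimes w,H)^2=\|w\|^2-w^\top\Pi_iw\ge\tfrac12\operatorname{dist}(w,H')^2.\qquad∎$$

The next lemma is a version of results in [BCMV14, ADM+18].

**Lemma 3.2.** Let $n\ge2$, and let $H\subseteq(\mathbb R^n)^{\otimes k}$ be a subspace with $\dim H<(n/4)^k$. Let $w_1,\dots,w_k$ have independent Gaussian coordinates of variance at least $\sigma^2$. For $0<\theta\le1$,
$$\mathbb P\big(\operatorname{dist}(w_1\otimes\dots\otimes w_k,H)<(\sigma\theta/2)^k\big)\le n^k\theta^{n/2}.$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Put $n'=\lceil n/2\rceil$ and $w=w_2\otimes\dots\otimes w_k$.

Choose $p_1,\dots,p_{n'}\in[n]$ successively. At step $l$, project $H$ onto the slices indexed by the unchosen $p$, of which there are at least $n/2$. Apply Lemma 3.1 to the corresponding vectors $e_p$. This gives $p_l$ and a deterministic subspace $H_l$ with $\dim H_l<(n/4)^{k-1}$, such that
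$$\operatorname{dist}\big(e_{p_l}\otimes w,\ H+\operatorname{span}\{e_{p_{l'}}\otimes w:l'<l\}\big)\ge\tfrac12\operatorname{dist}(w,H_l).$$

By induction, all the right sides are at least $\frac12(\sigma\theta/2)^{k-1}$, except with probability $n'n^{k-1}\theta^{n/2}$. In that case apply Lemma 2.2 modulo $H$ to the coordinates $p_1,\dots,p_{n'}$ of $w_1$. It bounds the conditional probability by $\theta^{n'}$. Finally, $n'n^{k-1}+1\le n^k$. ∎

**Corollary 3.3.** Let $A$ be $\sigma$-smoothed, $|I|=g\ge4$, $r\le(g/4)^{\ell-1}$ and $N\ge(d/\sigma)^{4\ell}$. Then the columns of each $\Phi_t(A[I])$ are $1/N$-independent, except with probability $\ell rg^{\ell-1}N^{-g/(4\ell)}$.

*Proof.* Apply Lemma 3.2 with $\theta=N^{-1/(2\ell)}$ to each column and the span of the others. We have $(\sigma\theta/2)^{\ell-1}/\sqrt r\ge1/N$. ∎

Call a family of vectors *$(m,\rho,\delta)$-spread* if it still contains $\rho$ vectors that are $\delta$-independent after any set of fewer than $m$ members is removed. For example, a family of scalars is $(m,1,\delta)$-spread when $m$ of them have absolute value at least $\delta$.

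**Lemma 3.4.** Let $k,n\ge2$, and let $(v_j)$ be $(m,\rho,\delta)$-spread with $2m\le\rho(n/4)^{k-1}$. Let the $w_{t,j}$ be independent standard Gaussian vectors in $\mathbb R^n$. If $\xi/\delta\le2^{-4k(k+1)}$, then
$$\mathbb P\Big(\Big\|\sum_jv_j\otimes w_{1,j}\otimes\dots\otimes w_{k,j}\Big\|\le\xi\Big)\le(\xi/\delta)^{mn/(4k)}.$$

*Proof.* Put $z_j=v_j\otimes w_{1,j}\otimes\dots\otimes w_{k-1,j}$ and $\theta=2(\xi/\delta)^{1/k}$. We choose indices $j_1,\dots,j_m$ adaptively, and expose the first $k-1$ Gaussian vectors of an index only after choosing it.

At step $l$, let $H$ be the span of $z_{j_1},\dots,z_{j_{l-1}}$. Apply Lemma 3.1 to $\rho$ unchosen vectors $v_j$ that are $\delta$-independent. This gives $j_l$ and a subspace $H'$ with $\dim H'<(n/4)^{k-1}$. Let $D_l=\operatorname{dist}(z_{j_l},H)$. By Lemma 3.2, given the past,
$$D_l\ge\tfrac\delta2(\theta/2)^{k-1}=\xi/\theta$$
except with probability $n^{k-1}\theta^{n/2}$.

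Given all the $z_j$, the $n$ slices of the sum in the last mode are independent. By Lemma 2.2 the probability in question is at most
$$\mathbb E\prod_{l=1}^m\min(1,\xi/D_l)^n\le\big(n^{k-1}\theta^{n/2}+\theta^n\big)^m\le\big(2^{kn}\theta^{n/2}\big)^m.$$
The assumption on $\xi/\delta$ turns this into the stated bound. ∎

## 4 Conditioning of competing decompositions

In this section we prove one round of the argument. Throughout, $A$ is $\sigma$-smoothed, $d$ is large in terms of $\ell$, and
$$g\le d/4,\qquad r\le(g/4)^{\ell-1},\qquad N\ge\max(d^\ell,1/\sigma).$$
Fix an anchor $I\subseteq[d]$ of size $g$, and put $F=[d]\setminus I$ and $n=|F|\ge d/2$. Note that $2r\le(n/4)^{\ell-1}$.

Call $A[I]$ *regular* if it is $N$-bounded and each $\Phi_t:=\Phi_t(A[I])$ has $1/N$-independent columns. We condition on a regular $A[I]$, so only the rows in $F$ are random.

We write $u\lesssim v$ if $u\le N^{c}v$ for a constant $c$ depending only on $\ell$. We write $u\approx_\xi v$ if $|u-v|\lesssim\xi$.

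### 4.1 A test for systems of multi-affine equations

**Lemma 4.1.** For $p\in F^\ell$, let $f_p(u_1,\dots,u_\ell)$ be a fixed function that is affine in each $u_t\in\mathbb R^r$. Let $\mathcal S\subseteq[\ell]$ have size $k\in\{\ell-1,\ell\}$. For $t\in\mathcal S$, let $L_t:\mathbb R^J\to\mathbb R^r$ be linear, with operator norm at most $\Lambda$.

Suppose that the mixed derivative of $f_p$ in the directions $L_tw_t$, $t\in\mathcal S$, equals
$$\sum_{j\in J}v_j(p)\prod_{t\in\mathcal S}w_t(j)$$
at every point. Here $v_j$ is a scalar if $k=\ell$. If $k=\ell-1$, it is a vector in $\mathbb R^F$, evaluated at the index $p_t$ with $t\notin\mathcal S$.

Suppose also that $(v_j)$ is $(m,\rho,\delta)$-spread, that $2m\le\rho(n/4)^{k-1}$, and that $(2\Lambda/\sigma)^k\xi/\delta\le N^{-2}$. Then
$$\mathbb P\big(|f_p(x_{1,p_1},\dots,x_{\ell,p_\ell})|\le\xi\text{ for all }p\in F^\ell\big)\le N^{-md/(8\ell2^\ell)}.$$

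*Proof.* The covariance of $x_{t,p}$ dominates $(\sigma/\Lambda)^2L_tL_t^\top$. So for $t\in\mathcal S$ we may write $x_{t,p}=x^\circ_{t,p}+(\sigma/\Lambda)L_tw_{t,p}$, where the $w_{t,p}$ are standard Gaussian and independent of everything else. Condition on everything but the $w_{t,p}$, and apply Lemma 2.3 with $W_t=(w_{t,p})_{p\in F}$.

If the event holds at all $2^k$ corners, the alternating sum over the corners gives
$$\Big|\sum_jv_j(p)\prod_{t\in\mathcal S}(w^1_{t,p_t}-w^0_{t,p_t})(j)\Big|\le(2\Lambda/\sigma)^k\xi\quad\text{for all }p.$$
The differences are $\sqrt2$ times independent standard Gaussians. So the tensor in Lemma 3.4 has norm at most $N(2\Lambda/\sigma)^k\xi\le\delta/N$. This has probability at most $N^{-mn/(4k)}$. Take the $2^k$th root. ∎

### 4.2 Nearly matched competitors

Say that $B$ is *$(m,\beta)$-close to $A$ on $F'\subseteq[d]$* if there are a set $X$ of at most $m$ indices and subspaces $U_t\subseteq\mathbb R^{F'}$ of dimension at most $m/d^{\ell-2}$ such that$$\operatorname{dist}\big((b_{t,i}-a_{t,i})|_{F'},U_t\big)\le\beta\quad\text{for all }t\text{ and all }i\notin X.$$
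Here $m$ is a real number. If $m<1$, there are no exceptional indices and the subspaces are zero.

**Lemma 4.2.** Let $\eta=N^{-q}$ with $q\ge1$. There is a set $\mathcal F$ of $N$-bounded tuples, depending on $A$ only through $A[I]$, with the following properties.

- It has at most $N^{Cg\max(m,1)}$ members, where $C=C(\ell,q)$.
- If $B$ is $N$-bounded and $(m,\eta/2)$-close to $A$ on a set containing $I$, then $|B[I]-W|\le\eta$ for some $W\in\mathcal F$.

The same holds with $0$ in place of $A$.

*Proof.* Outside the columns in $X$, the matrix $B_t[I]-A_t[I]$ is within $\eta/2$ of a matrix of rank $\rho\le m/d^{\ell-2}$ with entries $\lesssim1$. That matrix is a product of a $g\times\rho$ matrix and a $\rho\times r$ matrix with entries $\lesssim1$.

Record $X$, and record these factors and the columns in $X$ to precision $\eta N^{-c}$, for a large constant $c$. Since $r\le gd^{\ell-2}$, this takes at most $\ell(mg+\rho(g+r))\le3\ell mg$ numbers. Truncate the entries of the resulting tuple to $[-N,N]$. ∎

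### 4.3 One round

**Proposition 4.3.** There is $\kappa=\kappa(\ell)$ such that for each $q\ge\kappa$ there is $C=C(\ell,q)$ with the following property. Put $\beta=N^{-q}$ and $\eta=\beta^{3\ell+1}$. Let $h\ge1$, and let $\mathcal F$ be a fixed set of at most $N^h$ $N$-bounded tuples of $g\times r$ matrices. Then the following holds with probability at least $1-N^{-h}$.

If $A$ and $B$ are $N$-bounded, $|[A]-[B]|\le\eta$, and $|B[I]-W|\le\eta$ for some $W\in\mathcal F$, then $B$ is equivalent to an $N^\kappa$-bounded decomposition that is $(Ch/d,\,N^\kappa\beta)$-close to $A$ on $F$.

*Proof.* Constants in $O(\cdot)$ depend on $\ell$ and $q$. The exponents hidden in $\lesssim$ do not depend on $q$, and we take $\kappa$ large in terms of them.

A *model* consists of matrices $K_t\in\mathbb R^{r\times r}$ and vectors $e_{t,p}\in\mathbb R^r$, for $t\in[\ell]$ and $p\in F$, with entries $\lesssim1$. It *predicts $B$ to within $\xi$* if $y_{t,p}\approx_\xi K_tx_{t,p}+e_{t,p}$ for all $t$ and all $p\in F$. If it does so with $\eta\le\xi\le1$, then its *residuals*
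$$f_p(u)=\langle K_1u_1+e_{1,p_1},\dots,K_\ell u_\ell+e_{\ell,p_\ell}\rangle-\langle u_1,\dots,u_\ell\rangle$$
are $\lesssim\xi$ at the rows of $A$.

We maintain a list of $N^{O(h)}$ models that does not depend on the rows in $F$. In each of Steps 2 to 4 we put $m=\lfloor C'h/d\rfloor+1$, with a new constant $C'$ that is large in terms of the current list. Consider the models to which Lemma 4.1 applies with this $m$. By a union bound, outside an event of probability $N^{-2h}$, none of them has small residuals. So they predict no competitor, and we *discard* them. Note that $m-1=O(h/d)$.

**Step 1: an affine model.** For $W\in\mathcal F$ put $M_t=\Phi_t^+\Phi_t(W)$, where $\Phi_t^+$ is the pseudoinverse. Then $|M_t|\lesssim1$. If $B$ is as in the statement, (1) gives
$$x_{t,p}\approx_\eta M_ty_{t,p}\qquad(p\in F).$$

Apply Lemma 2.1(a) to $M_t$ with $\delta=N^{-5}$, obtaining $P_t$ and $Q_t$. Put $H=M_t[P_t^c,Q_t]M_t[P_t,Q_t]^{-1}$. The bound on the Schur complement gives
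$$\big|x_{t,p}|_{P_t^c}-H\,x_{t,p}|_{P_t}\big|\le2N^{-3}\qquad(p\in F).$$
For fixed $W$ and $t$, this event has probability at most $N^{-n|P_t^c|}$. So, outside an event of probability $N^{-2h}$, we need only consider those $W$ with $|P_t^c|=|Q_t^c|=O(h/d)$ for all $t$.

Let $K_t$ equal $M_t[P_t,Q_t]^{-1}$ on $Q_t\times P_t$ and zero elsewhere. Then $|K_t|\le N^5$. Up to an error $\lesssim\eta$, the vector $y_{t,p}-K_tx_{t,p}$ is a fixed linear function of the coordinates of $y_{t,p}$ outside $Q_t$. Over all $t$ and $p$ there are $O(h)$ such coordinates. Round them to multiples of $\eta$. We obtain a list of $N^{O(h)}$ models, one of which predicts $B$ to within $\eta$.

**Step 2: a diagonal model.** Put $\delta=\beta^3$ and $Q=\bigcap_sQ_s$, and fix a model in the list. For each $t\ge2$, choose $J_t\subseteq Q$ and *disjoint* sets $S_t,S_t'\subseteq[r]$, all three of the same size at most $m$, so as to maximize
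$$\delta^{-|J_t|}\,\big|\det K_1[J_t,S_t]\cdot\det K_t[J_t,S_t']\big|.$$

Suppose first that $|J_t|=m$ for some $t$, and write $J=J_t$. Deleting one element from each set shows that
$$|K_1[J,S_t]^{-1}(i,j)|\cdot|K_t[J,S'_t]^{-1}(i',j)|\le1/\delta\quad\text{for all }i,i',j.$$
Each column of either inverse has an entry $\gtrsim1$, because $|K_s|\lesssim1$. Hence both inverses have entries $\lesssim1/\delta$. For $w\in\mathbb R^J$ define
$$L_1w=K_1[J,S_t]^{-1}w,\qquad L_tw=K_t[J,S'_t]^{-1}w,\qquad L_sw=M_s[P_s,J]\,w\quad(s\ne1,t),$$
placed on the coordinates $S_t$, $S'_t$ and $P_s$ respectively.

The vectors $L_1w_1$ and $L_tw_t$ have disjoint supports, so $\langle L_1w_1,\dots,L_\ell w_\ell\rangle=0$. For every $s$, the vector $K_sL_sw$ agrees with $w$ on $J$. For $s\ne1,t$ it also vanishes outside $J$, and such an $s$ exists because $\ell\ge3$. So the mixed derivative of $f_p$ is $\sum_{j\in J}\prod_sw_s(j)$.

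Lemma 4.1 applies with $v_j=1$, because $m\le r$ and $\eta/\delta^\ell=\beta$. We discard the model.

We may therefore assume that $|J_t|<m$ for all $t$. Let $Y_t$ be the Schur complement of $K_1[J_t,S_t]$ in $K_1$, and let $Y_t'$ be that of $K_t[J_t,S_t']$ in $K_t$. Define
$$J^*=Q^c\cup\bigcup_tJ_t,\qquad S^*=\bigcup_sP_s^c\cup\bigcup_t(S_t\cup S'_t).$$
Both sets have size $O(h/d)$. Adding one element to each of $J_t,S_t,S'_t$ shows that
$$|Y_t(j,i)\,Y'_t(j,i')|\le\delta\quad\text{for }j\notin J^*\text{ and distinct }i,i'\notin S^*.\tag{2}$$

Let $V_s=\{u:u|_{S^*}=0,\ (K_su)|_{J^*}=0\}$, a subspace of codimension $O(h/d)$. We have $Y_t=K_1$ on $V_1$ and $Y'_t=K_t$ on $V_t$. Also $|u|\lesssim|K_su|$ on $V_s$, because $|M_s|\lesssim1$.

Apply Lemma 2.1(b) to each $V_s$ and to each $K_sV_s$. Let $E$ be the intersection of the coordinate sets obtained for the $V_s$, and let $E'$ be the intersection of those for the $K_sV_s$. Each omits $O(h/d)$ indices, and $E'\cap J^*=\emptyset$.

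For $j\in E'$ and each $s$, there is $u\in V_s$ with $|u|\lesssim1$ such that $K_su$ is $1$ at $j$ and $0$ on the rest of $E'$. Consequently row $j$ of $Y_t$ and row $j$ of $Y'_t$ each have an entry $\gtrsim1$ outside $S^*$. By (2), their largest entries outside $S^*$ lie in the same column $\pi_t(j)$, and their other entries outside $S^*$ are $\lesssim\delta$. Call the two largest entries $\nu_{t,j}$ and $\lambda_{t,j}$. For $|u|\lesssim1$ we get
$$(K_1u)_j\approx_\delta\nu_{t,j}\,u(\pi_t(j))\ \ (u\in V_1),\qquad(K_tu)_j\approx_\delta\lambda_{t,j}\,u(\pi_t(j))\ \ (u\in V_t).\tag{3}$$

The map $\pi_t$ is injective on $E'$. Indeed, suppose $\pi_t(j)=\pi_t(j')$ with $j\ne j'$ and $|\nu_{t,j}|\le|\nu_{t,j'}|$. Take the vector $u\in V_1$ with $(K_1u)_j=1$ and $(K_1u)_{j'}=0$. Then (3) gives $1\lesssim\delta$, which is false.

It follows that $G=\{j\in E':\pi_t(j)\in E\text{ for all }t\}$ omits $O(h/d)$ indices. Let $j\in G$, and insert into (3) the basis vectors of $V_1$ and $V_t$ attached to $\pi_t(j)$. This gives $|\nu_{t,j}|,|\lambda_{t,j}|\lesssim1$.

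It also shows that $\pi_t(j)$ does not depend on $t$. Otherwise, for the basis vector $u$ of $V_1$ just used, (3) with $t$ gives $|(K_1u)_j|\gtrsim1$, while (3) with another index gives $|(K_1u)_j|\lesssim\delta$.

Put $\lambda_{1,j}=\nu_{2,j}$. Permute the terms of $B$, and relabel $G$ and the model accordingly, so that $\pi_t(j)=j$ on $G$. Put $\lambda_{t,j}=0$ for $j\notin G$.

Now split $x_{t,p}=x'+x''$ with $x'\in V_t$ and $x''\in V_t^\perp$. By (3), for $j\in G$,
$$(K_tx_{t,p})_j\approx_\delta\lambda_{t,j}\,x_{t,p}(j)+\big[(K_tx'')_j-\lambda_{t,j}\,x''(j)\big].$$
Round the coordinates of $x''$, in a fixed orthonormal basis of $V_t^\perp$, to multiples of $\eta$. Round the entries $y_{t,p}(j)$ with $j\notin G$ in the same way. Over all $t$ and $p$ these are $O(h)$ numbers.

Enumerating their possible values gives a new list of $N^{O(h)}$ models, with $K_t=\operatorname{diag}(\lambda_{t,j})$ and new shifts $e_{t,p}$. One of them predicts the permuted $B$ to within $\beta^3$.

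**Step 3: the scalars.** Put $\mu_j=\prod_t\lambda_{t,j}$. With every $L_t$ the identity, the mixed derivative of $f_p$ is $\sum_j(\mu_j-1)\prod_tw_t(j)$. If $|\mu_j-1|\ge\beta^2$ for at least $m$ indices, Lemma 4.1 applies and we discard the model.

Otherwise $G'=\{j:|\mu_j-1|<\beta^2\}$ omits $O(h/d)$ indices, and $G'\subseteq G$. For $j\in G'$ put
$$\tilde b_{1,j}=\mu_jb_{1,j}/\lambda_{1,j},\qquad\tilde b_{t,j}=b_{t,j}/\lambda_{t,j}\quad(t\ge2),$$
and leave the other terms unchanged. Then $\tilde B$ is equivalent to $B$, and $|\tilde B|\lesssim1$.

For $j\in G'$, replace $e_{t,p}(j)$ by $e_{t,p}(j)/\lambda_{t,j}$ and then replace $\lambda_{t,j}$ by $1$. The resulting model predicts $\tilde B$ to within $\beta^2$. In particular,
$$\tilde y_{t,p}(j)\approx_{\beta^2}x_{t,p}(j)+e_{t,p}(j)\qquad(j\in G',\ p\in F).\tag{4}$$

**Step 4: the shifts.** Fix $t$. Take $\mathcal S=[\ell]\setminus\{t\}$ and $J=G'$, and let each $L_s$ be the coordinate inclusion. The mixed derivative of $f_p$ is
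$$\sum_{j\in G'}e_{t,p_t}(j)\prod_{s\ne t}w_s(j).$$
Put $v_j=(e_{t,p}(j))_{p\in F}$ and $\rho=\lceil2m/(n/4)^{\ell-2}\rceil$. If $(v_j)$ is $(m,\rho,\beta)$-spread, Lemma 4.1 applies and we discard the model.

Otherwise, by Lemma 2.1(c), all but $m-1$ of the $v_j$ lie within $\beta\sqrt r$ of a subspace of dimension at most $\rho-1$. If $m=1$, this dimension is zero. If $m>1$, then $m=O(h/d)$ and the dimension is $O(h/d)/d^{\ell-2}$.

Together with (4), this is the required closeness. The four excluded events have total probability at most $4N^{-2h}\le N^{-h}$. ∎

### 4.4 The linearized round

To obtain a bound that is linear in the error, we also need the differential
$$D[Z]=\sum_t[A_1,\dots,A_{t-1},Z_t,A_{t+1},\dots,A_\ell].$$
Call $Z$ *trivial* if $Z_t=A_t\operatorname{diag}(\lambda_{t,i})$ with $\sum_t\lambda_{t,i}=0$ for every $i$. Trivial tuples form a subspace on which $D$ vanishes.

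**Proposition 4.4.** With the notation of Proposition 4.3, the following holds with probability at least $1-N^{-h}$. If $A$ and $Z$ are $N$-bounded, $|D[Z]|\le\eta$, and $|Z[I]-W|\le\eta$ for some $W\in\mathcal F$, then $Z$ differs by a trivial tuple from an $N^\kappa$-bounded tuple that is $(Ch/d,\,N^\kappa\beta)$-close to $0$ on $F$.

*Proof.* We follow the same four steps. Models now predict the rows $z_{t,p}$ of $Z$, and their residuals are
$$f_p(u)=\sum_t\langle u_1,\dots,K_tu_t+e_{t,p_t},\dots,u_\ell\rangle.$$

**Step 1.** Let $\Psi_t(W)$ be the derivative of $\Phi_t$ at $A[I]$ in the direction $W$. Differentiating (1) shows that
$$\Phi_tz_{t,p}+\Psi_t(Z[I])\,x_{t,p}\tag{5}$$
consists of entries of $D[Z]$. So the model with $K_t=-\Phi_t^+\Psi_t(W)$ and zero shifts predicts $Z$ to within $\eta$.

**Step 2.** Put $\delta=\beta^3$. For each $t$, choose disjoint sets $J,S$ of equal size at most $m$ maximizing $\delta^{-|J|}|\det K_t[J,S]|$. Then $|K_t[J,S]^{-1}|\le1/\delta$.

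If $|J|=m$, let $L_t$ be this inverse placed on $S$, and let the other $L_s$ be the inclusion of $J$. The $t$th summand of $f_p$ has mixed derivative $\sum_{j\in J}\prod_sw_s(j)$. The mixed derivative of any other summand contains one factor supported on $S$ and one supported on $J$, so it vanishes. We discard the model by Lemma 4.1.

Otherwise, consider the Schur complement on the rows and columns outside $J\cup S$. Adding a row and a column shows that its off-diagonal entries are at most $\delta$. Exchanging rows shows that its diagonal entries $\lambda_{t,j}$ are $\lesssim1$. So $(K_tu)_j\approx_\delta\lambda_{t,j}u(j)$ for $j\notin J\cup S$ and for $|u|\lesssim1$ in the subspace
$$V_t=\{u:u|_{J\cup S}=0,\ (K_tu)|_J=0\}.$$
Put $\lambda_{t,j}=0$ for $j\in J\cup S$. Rounding $O(h)$ numbers as before gives $N^{O(h)}$ diagonal models, one of which predicts $Z$ to within $\beta^3$.

**Step 3.** With every $L_t$ the identity, the mixed derivative has coefficients $v_j=\sum_t\lambda_{t,j}$. After discarding, $G'=\{j:|v_j|<\beta^2\}$ omits $O(h/d)$ indices.

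Subtract from $Z$ the trivial tuple whose coefficients for $j\in G'$ are $\lambda_{t,j}$ in modes $t\ge2$ and $\lambda_{1,j}-v_j$ in mode $1$, and which is zero in the other columns. The result is predicted to within $\beta^2$ by the model with $\lambda_{t,j}$ replaced by $0$ on $G'$.

**Step 4.** The mixed derivative along $G'$ in the modes other than $t$ is again $\sum_{j\in G'}e_{t,p_t}(j)\prod_{s\ne t}w_s(j)$. So Step 4 of the previous proof applies unchanged. ∎

## 5 On the stability of tensor decomposition

In this section we iterate the rounds and prove the main theorems. We may assume $\epsilon\le1$. Put
$$\gamma=\frac{\epsilon}{\ell-1},\qquad g=\lceil4d^{1-\gamma}\rceil,\qquad N_*=(d/\sigma)^{4\ell}.$$
Then $r\le(g/4)^{\ell-1}$, and $4\sqrt d\le g\le d/4$ for large $d$. Fix two disjoint anchors $I_0,I_1$ of size $g$.

**Proposition 5.1.** There is $C_0=C_0(\ell,\epsilon)$ such that, for $d\ge d_0(\ell,\epsilon)$ and each $N\ge N_*$, the following hold with probability at least $1-N^{-g/(8\ell)}$.

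(i) $A$ is $N$-bounded, and $A[I_0]$ and $A[I_1]$ are regular.

(ii) Every $N$-bounded $B$ with $|[A]-[B]|\le N^{-C_0}$ is equivalent to some $\tilde B$ with $|\tilde B-A|\le N^{-2}$.

(iii) Every $Z$ satisfies $|D[Z]|\ge N^{-C_0}\operatorname{dist}(Z,\text{trivial tuples})$.

*Proof.* By Corollary 3.3 and the Gaussian tail bound, (i) fails with probability at most $\frac12N^{-g/(8\ell)}$.

We perform $L=\lceil2\ell/\gamma\rceil$ rounds. Round $s=0,\dots,L-1$ uses the anchor $I_{s\bmod2}$ and the parameters
$$N_s=N^{\kappa^s},\qquad\beta_s=N_s^{-q_s},\qquad\eta_s=\beta_s^{3\ell+1}.$$
Choose a large $q_{L-1}$, and then choose the exponents $q_s\ge\kappa$ backwards so that $N_{s+1}\beta_s\le\eta_{s+1}/2$. These exponents depend only on $\ell$ and $\epsilon$. Let $C_0$ be such that $N^{-C_0}\le\eta_s$ for all $s$.

The invariant before round $s$ is this: every $B$ as in (ii) is equivalent to an $N_s$-bounded decomposition that is $(m_s,\eta_s/2)$-close to $A$ on a set containing the anchor of that round. It holds for $s=0$ with $m_0=r$.

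Lemma 4.2 gives a family of at most $N_s^{h_s}$ tuples, where $g\le h_s=O(g\max(m_s,1))$. This family depends only on the rows of $A$ in the anchor. So Proposition 4.3 applies conditionally on these rows, and it fails with probability at most $N^{-g}$.

Its conclusion holds on the complement of the anchor, which contains the other anchor. This restores the invariant with
$$m_{s+1}=O(h_s/d)\le d^{-\gamma/2}\max(m_s,1),$$
provided $d$ is large.

Since $r\le d^{\ell-1}$, we have $m_L<1$. So $B$ is equivalent to an $N_L$-bounded $\tilde B$ with $|\tilde B[I]-A[I]|\le N_L\beta_{L-1}$ on one of the anchors $I$. By (1) and regularity,
$$|\tilde y_{t,p}-x_{t,p}|\le N_L^{c}\beta_{L-1}\quad\text{for all }t\text{ and all }p\in[d],$$
where $c$ depends only on $\ell$. This proves (ii) when $q_{L-1}$ is large.

Run the same iteration with Proposition 4.4, using (5) in place of (1) at the end. It shows that every $N$-bounded $Z$ with $|D[Z]|\le N^{-C_0}$ is within $N^{-2}$, entrywise, of a trivial tuple. This is impossible for a unit vector $Z$ orthogonal to the trivial tuples, and (iii) follows by linearity.

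The $2L$ rounds fail with total probability at most $2LN^{-g}\le\frac12N^{-g/(8\ell)}$. ∎

We can now prove the main results.

**Theorem 1.2 (restated).** If $r\le d^{\ell-1-\epsilon}$ and $A$ is $\sigma$-smoothed, then with probability at least $1-e^{-\sqrt d}$ every $R$-bounded $B$ is equivalent to some $\tilde B$ with $\max_{t,i}\|\tilde b_{t,i}-a_{t,i}\|\le(dR/\sigma)^C\|[A]-[B]\|$.

*Proof.* The conclusions of Proposition 5.1 hold simultaneously for all $N=2^jN_*$, $j\ge0$, except with probability $2N_*^{-g/(8\ell)}\le e^{-\sqrt d}$. Assume that they do. By (i), every $\|a_{t,i}\|$ lies between $N_*^{-O(1)}$ and $N_*^{O(1)}$.

Let $\Delta=\|[A]-[B]\|$. Let $N$ be the least number $2^jN_*$ exceeding both $R$ and $N_*^{C_1}$, where $C_1$ is a large constant. If $\Delta>N^{-C_0}$, the claim holds with $\tilde B=B$. Otherwise (ii) gives $\tilde B$ with $|\tilde B-A|\le N^{-2}$.

For $t\ge2$, rescale $\tilde b_{t,i}$ so that $\tilde b_{t,i}-a_{t,i}$ is orthogonal to $a_{t,i}$, and compensate in mode $1$. The scale factors are $1+O(N_*^{O(1)}N^{-2})$. So $Z=\tilde B-A$ still satisfies $\|Z\|\le1/N$.

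Suppose that $Z$ is at distance $\tau$ from a trivial tuple with coefficients $\lambda_{t,i}$. Orthogonality gives $|\lambda_{t,i}|\,\|a_{t,i}\|\le\tau$ for $t\ge2$. Since $\lambda_{1,i}=-\sum_{t\ge2}\lambda_{t,i}$, it follows that $\|Z\|\le N_*^{O(1)}\tau$.

Therefore (iii), applied at $N_*$, gives
$$\Delta\ge|D[Z]|-N_*^{O(1)}\|Z\|^2\ge N_*^{-C_0-O(1)}\|Z\|-N_*^{O(1)}\|Z\|^2.$$
For large $C_1$ the last term is at most half of the preceding one. Hence $\|Z\|\le N_*^{C_0+O(1)}\Delta$. ∎

*Proof of Theorem 1.3.* Let $a_i$ be the columns and $x_p$ the rows of the single factor matrix. Choose disjoint sets $D_1,\dots,D_\ell\subseteq[d]$ of size $d'=\lfloor d/\ell\rfloor$. Restricted to $D_1\times\dots\times D_\ell$, the tensor has a $\sigma$-smoothed decomposition, and $r\le(d')^{\ell-1-\epsilon/2}$ for large $d$.

Assume the event in the proof of Theorem 1.2 for this restriction, and assume that the whole matrix is $d$-bounded. Together these fail with probability at most $2e^{-\sqrt d/\ell}$.

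Let $\Delta=\|[A]-[B]\|$. We obtain $\tilde B$, equivalent to $B$, such that $\tilde b_{t,i}$ and $a_i$ agree on $D_t$ to within $\Delta'=(dR/\sigma)^C\Delta$.

Let $\Gamma_t$ and $\tilde\Gamma_t$ have columns $\bigotimes_{s\ne t}a_i|_{D_s}$ and $\bigotimes_{s\ne t}\tilde b_{s,i}|_{D_s}$, respectively. By Proposition 5.1(i), the least singular value of $\Gamma_t$ is at least $1/N_*$. We may assume that $\Delta'\le N_*^{-c}$ for a large constant $c$, since otherwise the claim holds with $B$ itself. Then $\|\tilde\Gamma_t-\Gamma_t\|\le N_*^{O(1)}\Delta'\le1/(2N_*)$.

For every $p\in[d]$ we have $\|\tilde\Gamma_t\tilde y_{t,p}-\Gamma_tx_p\|\le\Delta$. Hence
$$\|\tilde y_{t,p}-x_p\|\le2N_*\big(\Delta+\|(\tilde\Gamma_t-\Gamma_t)x_p\|\big)\le N_*^{O(1)}\Delta'.\qquad∎$$

## 6 On the identifiability of multi-view mixtures

In a multi-view mixture, a hidden label $i\in[r]$ is drawn with probability $\omega_i\ge\omega>0$. One observes vectors $X_1,\dots,X_\ell\in\mathbb R^d$ that are independent given the label, with conditional means $\mu_{t,i}$. Such models were the main application in [BCV14]. Assume that the weights are fixed and that $\mathbb E\|X_1\otimes\dots\otimes X_\ell\|^2\le V$.

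**Corollary 6.1.** Let $d\ge d_0$ and $r\le d^{\ell-1-\epsilon}$, and let the means be $\sigma$-smoothed. With probability at least $1-2e^{-\sqrt d}$ over the means, the following holds for all $\alpha,\delta\in(0,1)$. From
$$\frac{V}{\alpha^2\delta}\Big(\frac d{\sigma\omega}\Big)^{C}$$
samples, one can estimate every term $\omega_i\,\mu_{1,i}\otimes\dots\otimes\mu_{\ell,i}$ to within $\alpha$, up to permutation, with probability at least $1-\delta$.

*Proof.* The tensor $\mathbb E\,X_1\otimes\dots\otimes X_\ell$ equals $[A]$, where $a_{1,i}=\omega_i\mu_{1,i}$ and $a_{t,i}=\mu_{t,i}$ for $t\ge2$. This decomposition is $\sigma\omega$-smoothed, and it is $d$-bounded except with probability $e^{-d}$.

By Chebyshev's inequality, the empirical tensor from $S$ samples is within $\sqrt{V/(S\delta)}$ of $[A]$ with probability at least $1-\delta$. Let $B$ be a $d$-bounded decomposition whose tensor is nearest to the empirical one. Then $\|[A]-[B]\|\le2\sqrt{V/(S\delta)}$, and Theorem 1.2 applies. ∎
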